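# The exact tradeoff between mean squared error and sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe, Yang, García Trillos and Sen proved a family of Hellinger–Kantorovich Cramér–Rao inequalities for the variance and sensitivity of unbiased estimators. We show that these inequalities characterize the asymptotic risks of all estimators, biased or not, in every parameter dimension. Every continuous pair of matrices satisfying them is attained in expectation. This requires only an identifiable model that is weakly $C^1$ with nondegenerate derivative. We also obtain the exact local minimax constant and bound the set on which superefficiency can occur. Finally, we settle the question, left open by those authors, of attainment by exactly unbiased estimators.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. from a law $P_\theta$ on $\mathbb R^d$, where $\theta$ lies in an open set $\Theta\subseteq\mathbb R^p$. For an estimator $T$ of $\theta$, put
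$$
\mathrm{MSE}_\theta(T)=E_\theta (T-\theta)(T-\theta)^\top,\qquad
\mathrm{Sen}_\theta(T)=E_\theta\sum_{i=1}^n D_{x_i}T\,(D_{x_i}T)^\top .
$$

### Previous results

The Wasserstein–Cramér–Rao bound on sensitivity alone was developed in [LZ, NM, GJS]. The paper [GJS] also gives Hodges-type examples, and a bound over local alternatives under conditions on the estimator. Minimax tradeoffs for a different notion of stability appear in [CLB].

For the joint problem, the best results known to me are those of Jaffe, Yang, García Trillos and Sen [JYGS]. They assume that the equation
$$
\partial_\theta P_\theta+(1-\lambda)\operatorname{div}(P_\theta\nabla\phi)=\lambda\phi P_\theta
$$
has a locally Lipschitz finite-energy solution $\phi=\phi_{\theta,\lambda}$, called the *score*. They set
$$
I_\lambda=\lambda E\phi\phi^\top+(1-\lambda)E\,D\phi D\phi^\top,\quad
V_\lambda=I_\lambda^{-1}E[\phi\phi^\top]I_\lambda^{-1},\quad
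S_\lambda=I_\lambda^{-1}E[D\phi D\phi^\top]I_\lambda^{-1},
$$
and prove two main theorems.

* **Lower bound** [JYGS, Theorem 3.13]. Under continuity assumptions, unbiased estimators satisfy $n[\lambda\,\mathrm{MSE}+(1-\lambda)\mathrm{Sen}]\succeq I_\lambda^{-1}$.
* **Attainment** [JYGS, Theorem 4.8]. Suppose the score is jointly $C^1$ and satisfies moment conditions and uniform laws of large numbers. Then a consistent root $T_n$ of the score equation has $\sqrt n(T_n-\theta)\Rightarrow N(0,V_\lambda)$, and $n\sum_iD_{x_i}T_n(D_{x_i}T_n)^\top\to S_\lambda$ in probability.

The first theorem concerns expectations and unbiased estimators. The second concerns limits in probability and possibly biased estimators. Both differences matter. The limit in probability can be made zero at no cost in variance (Example 1). Unbiased estimators can miss the bound by an arbitrarily large factor (Theorem 3).

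### What is new

1. We attain the bounds in expected risk, with no assumption on scores, densities, moments or consistent roots.
2. We attain every pair of matrices allowed by the inequalities. For $p\ge2$, the Pareto front can be strictly larger than the curve $(V_\lambda,S_\lambda)$, and every point of that curve can be suboptimal for a weighted risk (Example 2).
3. Our lower bounds apply to all estimators and give the exact local minimax constant.
4. Superefficiency is confined to a meagre set, and to a null set in classically regular models. In the uniform scale family, however, it can occur at almost every $\theta$ (Example 3).
5. Exactly unbiased estimators attain the front in location and scale families, but not in general.

## 2. Results

Write $\mathcal C=C_c^\infty(\mathbb R^d)$ and $m_f(\theta)=\int f\,dP_\theta$. Our standing assumption is the following.

> **(A)** The map $\theta\mapsto P_\theta$ is injective. For each $f\in\mathcal C$, the function $m_f$ is $C^1$. For each $\theta$, the vectors $\nabla m_f(\theta)$, $f\in\mathcal C$, span $\mathbb R^p$.

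In particular, $\theta\mapsto P_\theta$ is weakly continuous.

An *estimator* is a $C^1$ function of the sample. If every $P_\theta$ has a Lebesgue density, we also allow locally Lipschitz functions. Risks are read as quadratic forms with values in $[0,\infty]$.

For $\lambda\in[0,1]$, let $e_{\lambda,\theta}(f)=\lambda\operatorname{Var}_\theta f+(1-\lambda)E_\theta|\nabla f|^2$. Define a matrix $M_\lambda(\theta)\succeq0$ by
$$
a^\top M_\lambda(\theta)a=\inf\{e_{\lambda,\theta}(f):f\in\mathcal C,\ \nabla m_f(\theta)=a\}. \tag{1}
$$
The right side is the square of a quotient of a Hilbert seminorm, so it is a quadratic form. It is finite by (A). The *feasible region* is the closed set of pairs of symmetric matrices
$$
\mathcal R(\theta)=\{(V,S):\ \lambda V+(1-\lambda)S\succeq M_\lambda(\theta)\text{ for all }\lambda\in[0,1]\}.
$$

The hypotheses of [JYGS, Theorem 4.8], imposed at every $\theta$, imply (A) and $M_\lambda=I_\lambda^{-1}$ (Proposition 6). Assumption (A) also holds for every location family, including Cauchy and singular ones. To check the spanning condition there, take $f$ to be a coordinate function with a distant cutoff.

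We order pairs of matrices componentwise and write $(V,S)+t=(V+t\,\mathrm{Id},S+t\,\mathrm{Id})$. For a sequence of estimators, put
$$
r_n(\theta)=\big(n\,\mathrm{MSE}_\theta(T_n),\ n\,\mathrm{Sen}_\theta(T_n)\big).
$$

A *budget* is a continuous map $\theta\mapsto(V,S)(\theta)$ into pairs of symmetric matrices. The sequence *meets* the budget at $\theta_0$ if, for each $\varepsilon>0$, there is $n_0$ such that
$$r_n(\theta)\preceq(V,S)(\theta)+\varepsilon\qquad(n\ge n_0)$$
holds at $\theta=\theta_0$. It meets the budget *locally uniformly* at $\theta_0$ if this holds for all $\theta$ in a neighbourhood of $\theta_0$, which may depend on $\varepsilon$.

**Theorem 1.** Assume (A). Let $(V,S)$ be a budget, and let $F=\{\theta:(V,S)(\theta)\in\mathcal R(\theta)\}$.

**(a)** There is a single sequence of bounded $C^1$ estimators that meets the budget locally uniformly at every point of $F$. Wherever $(V,S)(\theta)$ is a minimal point of $\mathcal R(\theta)$, this sequence has $r_n(\theta)\to(V,S)(\theta)$.

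**(b)** Suppose each $M_\lambda$, $0<\lambda<1$, is continuous at $\theta_0$. If some sequence of estimators meets the budget locally uniformly at $\theta_0$, then $\theta_0\in F$.

**(c)** For any sequence of estimators, let $\mathcal N$ be the set of $\theta\notin F$ at which it meets the budget.

* If the estimators are $C^1$, or if $\theta\mapsto P_\theta$ is continuous in total variation, then $\mathcal N$ is meagre.
* If the model is differentiable in quadratic mean, then $\mathcal N$ is also Lebesgue null.

**Corollary.** Assume (A) and that each $M_\lambda$, $0<\lambda<1$, is continuous. Then a budget can be met at every $\theta$ by a sequence of $C^1$ estimators **if and only if**
$$
\lambda V(\theta)+(1-\lambda)S(\theta)\succeq M_\lambda(\theta)\qquad\text{for all }\theta\in\Theta,\ \lambda\in[0,1].
$$

Sufficiency is (a). For necessity, $\Theta\setminus F$ is open by continuity and Lemma 4(ii). It is meagre by (c), and hence empty.

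**Theorem 2.** Assume (A).

**(a)** Let $0<\lambda<1$. Let $\pi$ be a $C^1$ probability density with compact support in $\Theta$ and finite $J_\pi=\int\nabla\pi\nabla\pi^\top/\pi$. Suppose $M_\lambda^{-1}$ exists on its support and is $\pi$-integrable. Then, for every $n$ and every estimator $T$,
$$
\int\big[\lambda\,\mathrm{MSE}_\theta(T)+(1-\lambda)\mathrm{Sen}_\theta(T)\big]\pi\,d\theta\ \succeq\ \Big(n\int M_\lambda^{-1}\pi\,d\theta+\frac{J_\pi}{\lambda}\Big)^{-1}.
$$

**(b)** Let $A,B\succ0$. Diagonalize them simultaneously as
$$
A=\sum_j\lambda_ja_ja_j^\top,\qquad B=\sum_j(1-\lambda_j)a_ja_j^\top, \tag{2}
$$
with linearly independent $a_j$. If each $M_{\lambda_j}$ is continuous and positive definite at $\theta_0$, then
$$
\lim_{r\downarrow0}\liminf_{n\to\infty}\ \inf_T\sup_{|\theta-\theta_0|\le r}n\operatorname{tr}\big[A\,\mathrm{MSE}_\theta(T)+B\,\mathrm{Sen}_\theta(T)\big]=\sum_ja_j^\top M_{\lambda_j}(\theta_0)a_j .
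$$
The same holds with $\limsup$ in place of $\liminf$.

Let $\mathcal D(\theta)$ be the closed set of subsequential limits of $r_n(\theta)$ over locally Lipschitz, exactly unbiased estimators with continuous risks. In [JYGS, §3.3], whether $(V_\lambda,S_\lambda)(\theta)\in\mathcal D(\theta)$ is identified as the only obstruction to their curve being the Pareto boundary of $\mathcal D(\theta)$.

**Theorem 3.**

**(a)** Consider a location family $X=\theta+Z$, $\theta\in\mathbb R^d$, or a scale family $X=\theta Z$, $\theta>0$. Suppose $Z$ has a density and a finite second moment. Then every minimal point of $\mathcal R(\theta)$ belongs to $\mathcal D(\theta)$. In particular, $(V_\lambda,S_\lambda)(\theta)\in\mathcal D(\theta)$ for $0<\lambda<1$ in the Laplace and uniform families.

**(b)** In the real-analytic model $P_\theta=N((\theta,\sin(1/\theta)),\mathrm{Id}_2)$, $\theta>0$,
$$
V_\lambda=S_\lambda=\frac1{1+\theta^{-4}\cos^2(1/\theta)},\qquad\text{but}\qquad\mathcal D(\theta)\subseteq[1,\infty)^2 .
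$$

## 3. The feasible region

For $f\in\mathcal C^p$, put
$$
Q_\theta(f)=\big(\operatorname{Cov}_\theta f,\ E_\theta\,DfDf^\top\big),\qquad
\mathcal F_\theta=\{f\in\mathcal C^p:Dm_f(\theta)=\mathrm{Id}\}.
$$
By (A), $\mathcal F_\theta$ is a nonempty affine space and $Q_\theta(f)$ is continuous in $\theta$. The map $f\mapsto Q_\theta(f)$ is convex for the order $\preceq$, because $\operatorname{Var}(a\cdot f)$ and $E|\nabla(a\cdot f)|^2$ are convex in $f$.

**Lemma 4.**

(i) The map $\theta\mapsto a^\top M_\lambda(\theta)a$ is upper semicontinuous. Hence $M_\lambda$ is Borel and locally bounded.

(ii) The map $\lambda\mapsto M_\lambda(\theta)$ is continuous on $[0,1]$.

*Proof.* (i) Take $g\in\mathcal F_{\theta_0}$ and $f\in\mathcal C$ with $\nabla m_f(\theta_0)=a$. For $\theta$ near $\theta_0$, put $c(\theta)=Dm_g(\theta)^{-\top}(a-\nabla m_f(\theta))$. Then $f+c(\theta)\cdot g$ is admissible in (1) at $\theta$. As $\theta\to\theta_0$ we have $c(\theta)\to0$, so the energy of this function tends to $e_{\lambda,\theta_0}(f)$. Take the infimum over $f$.

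(ii) By (1), $a^\top M_\lambda a$ is a finite-valued infimum of affine functions of $\lambda$. It is therefore concave and upper semicontinuous on $[0,1]$, and so continuous. ∎

The next lemma shows that the inequalities defining $\mathcal R(\theta)$ are the only constraints.

**Lemma 5.** We have $Q_\theta(\mathcal F_\theta)\subseteq\mathcal R(\theta)$. Conversely, if $(V,S)\in\mathcal R(\theta)$ and $\varepsilon>0$, then some $f\in\mathcal F_\theta$ has $Q_\theta(f)\preceq(V,S)+\varepsilon$. Moreover, any $A,B\succeq0$ have a representation (2) with $\lambda_j\in[0,1]$, and
$$
\inf_{f\in\mathcal F_\theta}\operatorname{tr}\big[A\operatorname{Cov}_\theta f+B\,E_\theta DfDf^\top\big]=\sum_ja_j^\top M_{\lambda_j}(\theta)a_j. \tag{3}
$$

*Proof.* If $f\in\mathcal F_\theta$, then $a\cdot f$ is admissible in (1). This gives the first claim.

Let $C=(A+B)^{1/2}$. On the range of $C$, choose an orthonormal eigenbasis $u_j$ of $C^{-1}AC^{-1}$, with eigenvalues $\lambda_j\in[0,1]$. Then $a_j=Cu_j$ gives (2).

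The trace in (3) equals $\sum_je_{\lambda_j,\theta}(a_j\cdot f)$. Complete the $a_j$ to a basis of $\mathbb R^p$. The functions $g_j=a_j\cdot f$ can be chosen independently of one another, and $f\in\mathcal F_\theta$ means exactly that $\nabla m_{g_j}(\theta)=a_j$ for all $j$. Minimizing each term separately proves (3).

Let $\mathcal K$ be the closure of the set of pairs lying above some $Q_\theta(f)$ with $f\in\mathcal F_\theta$. It is convex. Suppose $(V,S)\in\mathcal R(\theta)\setminus\mathcal K$. Separation gives symmetric matrices $A,B$ with
$$\operatorname{tr}(AV+BS)<\inf_{(V',S')\in\mathcal K}\operatorname{tr}(AV'+BS').$$
Since $\mathcal K$ is closed upwards, $A,B\succeq0$. The right side is therefore the quantity in (3). But
$$
\operatorname{tr}(AV+BS)=\sum_ja_j^\top\big(\lambda_jV+(1-\lambda_j)S\big)a_j\ge\sum_ja_j^\top M_{\lambda_j}a_j ,
$$
a contradiction. Thus $\mathcal R(\theta)\subseteq\mathcal K$, which is the converse claim. ∎

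**Proposition 6.** Let $0<\lambda<1$. Suppose an identifiable model is $\mathrm{HK}_\lambda$ regular in the sense of [JYGS], with a centred, jointly $C^1$ score and invertible $I_\lambda$. Then (A) holds, $M_\lambda=I_\lambda^{-1}$, and $(V_\lambda,S_\lambda)(\theta)$ is a minimal point of $\mathcal R(\theta)$.

*Proof.* For $f\in\mathcal C$, the weak form of the equation for the score says that $m_f$ is absolutely continuous along segments. Its derivative along them is given by the vector
$$
\lambda E_\theta[f\phi]+(1-\lambda)E_\theta[D\phi\,\nabla f]. \tag{4}
$$
This vector is locally bounded in $\theta$. So each $m_f$ is continuous, and $P_\theta$ is weakly continuous. Then (4) is continuous, so $m_f$ is $C^1$ with gradient (4).

By [JYGS, Proposition 2.4], there are $f_k\in\mathcal C^p$ converging to $I_\lambda^{-1}\phi$ in $L^2(P_\theta)$, together with their gradients. By (4), $Dm_{f_k}(\theta)\to\mathrm{Id}$, which gives the spanning condition. Also
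$$Q_\theta\big(Dm_{f_k}(\theta)^{-1}f_k\big)\to(V_\lambda,S_\lambda).$$
Hence $(V_\lambda,S_\lambda)\in\mathcal R(\theta)$, and $M_\lambda\preceq\lambda V_\lambda+(1-\lambda)S_\lambda=I_\lambda^{-1}$.

If $\nabla m_f(\theta)=a$, then (4) and Cauchy–Schwarz give $(h\cdot a)^2\le e_{\lambda,\theta}(f)\,h^\top I_\lambda h$. Taking $h=I_\lambda^{-1}a$ gives $M_\lambda\succeq I_\lambda^{-1}$. Minimality follows from the equality $\lambda V_\lambda+(1-\lambda)S_\lambda=M_\lambda$. ∎

These assumptions are among those of [JYGS, Theorem 4.8], since consistency forces identifiability. The hypotheses of that theorem also make $(V_\lambda,S_\lambda)$ continuous. So in that setting, Theorem 1(a) gives estimators with $n\,\mathrm{MSE}\to V_\lambda$ and $n\,\mathrm{Sen}\to S_\lambda$.

## 4. Attainment: proof of Theorem 1(a)

Our estimators are functions of finitely many empirical moments, an idea familiar from [Ne, Ch]. We use Whitney's extension theorem [Wh] to prescribe the derivative of that function along the model. The following is the form we need.

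> Let $Y\subset\mathbb R^q$ be compact, and let $u:Y\to\mathbb R^p$ and $L:Y\to\mathbb R^{p\times q}$ be continuous. Suppose $u(y')-u(y)-L(y)(y'-y)=o(|y'-y|)$ uniformly on $Y$. Then some $G\in C^1(\mathbb R^q;\mathbb R^p)$ has $G=u$ and $DG=L$ on $Y$.

After multiplying by a cutoff, we may take $G$ compactly supported.

**Step 1: local choices.** Define the deficit
$$\delta(\theta)=\min\{t\ge0:(V,S)(\theta)+t\in\mathcal R(\theta)\}.$$
It is finite and vanishes exactly on $F$.

If $t>\delta(\theta_0)$, Lemma 5 gives $f\in\mathcal F_{\theta_0}$ with $Q_{\theta_0}(f)\prec(V,S)(\theta_0)+t$. By continuity, for all $\theta$ near $\theta_0$,
$$
Dm_f(\theta)^{-1}f\in\mathcal F_\theta,\qquad Q_\theta\big(Dm_f(\theta)^{-1}f\big)\preceq(V,S)(\theta)+t. \tag{5}
$$
In particular, $\delta$ is upper semicontinuous.

**Step 2: gluing.** Let $K_1\subset K_2\subset\cdots$ be compact subsets of $\Theta$ whose interiors cover $\Theta$. Fix $k$.

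Cover $K_k$ by finitely many open balls, with centres $\theta_j\in K_k$ and radii less than $1/k$, on which (5) holds with some $f_j$ and $t=\delta(\theta_j)+1/k$. Let $(w_j)$ be a continuous partition of unity on $K_k$ subordinate to these balls. Set
$$
f^\theta=\sum_jw_j(\theta)\,Dm_{f_j}(\theta)^{-1}f_j\in\mathcal F_\theta .
$$
By convexity of $Q_\theta$, for $\theta\in K_k$,
$$
Q_\theta(f^\theta)\preceq(V,S)(\theta)+\delta_k(\theta),\qquad
\delta_k(\theta)=\tfrac1k+\sup\{\delta(\theta'):\theta'\in K_k,\ |\theta'-\theta|<\tfrac1k\}. \tag{6}
$$
Stack the $f_j$ into a single $\Phi\in\mathcal C^q$, and write $m=m_\Phi$. Then $f^\theta=L(\theta)\Phi$, where $L$ is continuous on $K_k$ and $L(\theta)Dm(\theta)=\mathrm{Id}$.

**Step 3: extension.** Since $m$ is $C^1$, uniformly for $\theta,\theta'\in K_k$,
$$
\theta'-\theta-L(\theta)\big(m(\theta')-m(\theta)\big)=o(|\theta'-\theta|). \tag{7}
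$$
Hence there are $C,\eta>0$ such that $|\theta'-\theta|\le C|m(\theta')-m(\theta)|$ whenever $|\theta'-\theta|<\eta$.

The pairs in $K_k$ at distance at least $\eta$ form a compact set. By identifiability, each such pair is separated by some $m_g$ with $g\in\mathcal C$. By compactness, finitely many $g$ suffice. Append them to $\Phi$, and append zero columns to $L$. After enlarging $C$, the inequality $|\theta'-\theta|\le C|m(\theta')-m(\theta)|$ holds on all of $K_k$.

Together with (7), this verifies Whitney's condition on $Y=m(K_k)$. We obtain a compactly supported $C^1$ map $G$ with
$$G(m(\theta))=\theta,\qquad DG(m(\theta))=L(\theta)\qquad(\theta\in K_k).$$

**Step 4: risks.** Put $\bar\Phi=n^{-1}\sum_i\Phi(X_i)$ and $T_n^{(k)}=G(\bar\Phi)$. Let $W=\bar\Phi-m(\theta)$, and let $\omega$ be the modulus of continuity of $DG$. It is bounded and tends to $0$ at $0$.

Since $\Phi$ is bounded, $E_\theta|W|^4=O(n^{-2})$ uniformly in $\theta$. Hence $E_\theta\,\omega(|W|)^4\to0$ uniformly. For $\theta\in K_k$,
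$$
|T_n^{(k)}-\theta-L(\theta)W|\le|W|\,\omega(|W|).
$$
By Cauchy–Schwarz, the right side is uniformly $o(n^{-1/2})$ in $L^2$. The term $L(\theta)W$ is centred, with covariance $n^{-1}\operatorname{Cov}_\theta f^\theta$.

Since $D\Phi$ is bounded, we also have
$$
nD_{x_i}T_n^{(k)}=DG(\bar\Phi)D\Phi(X_i)=Df^\theta(X_i)+O\big(\omega(|W|)\big).
$$
Therefore the rescaled risks of $T_n^{(k)}$ converge to $Q_\theta(f^\theta)$, uniformly on $K_k$.

**Step 5: diagonalization.** Choose $n_1<n_2<\cdots$ so that, for $n\ge n_k$, the error in this convergence is at most $1/k$ in operator norm. Put $T_n=T_n^{(k)}$ for $n_k\le n<n_{k+1}$. By (6), for such $n$,
$$r_n(\theta)\preceq(V,S)(\theta)+\delta_k(\theta)+1/k\qquad(\theta\in K_k).$$

Let $\theta_0\in F$ and $\varepsilon>0$. By upper semicontinuity, $\delta<\varepsilon/2$ on some closed ball in $\Theta$ around $\theta_0$. On the concentric ball of half the radius, $\delta_k+1/k\le\varepsilon$ for all large $k$. So the budget is met locally uniformly at $\theta_0$.

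Finally, $r_n(\theta_0)$ is bounded and lies within $o(1)$ of $\mathcal R(\theta_0)$. Each of its limit points therefore belongs to $\mathcal R(\theta_0)$ and lies below $(V,S)(\theta_0)$. If that pair is minimal, it is the only limit point. ∎

## 5. Lower bounds

Fix $0<\lambda<1$ and $a\in\mathbb R^p$. For a real-valued estimator $U$, put $g_U(\theta)=E_\theta U$ and
$$
\mathcal E_\theta(U)=\lambda\operatorname{Var}_\theta U+(1-\lambda)E_\theta|\nabla U|^2,\qquad
R_\theta(U)=\mathcal E_\theta(U)+\lambda\big(g_U(\theta)-a\cdot\theta\big)^2 .
$$
Thus $R_\theta(a\cdot T)=a^\top[\lambda\,\mathrm{MSE}_\theta(T)+(1-\lambda)\mathrm{Sen}_\theta(T)]a$.

Let $\mathcal A_n$ be the span of the products $f_1(x_1)\cdots f_n(x_n)$ with $f_i\in\mathcal C$.

**Lemma 7.**

(i) For $U\in\mathcal A_n$, the function $g_U$ is $C^1$, the function $\theta\mapsto\mathcal E_\theta(U)$ is continuous, and
$$\nabla g_U(\theta)^\top M_\lambda(\theta)\nabla g_U(\theta)\le n\,\mathcal E_\theta(U). \tag{8}$$

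(ii) Let $\nu$ be a finite measure on $\Theta$, and let $\mu=\int P_\theta^{\otimes n}\,d\nu$. If $U$ is an estimator with $U,\nabla U\in L^2(\mu)$, then there are $U_k\in\mathcal A_n$ with $(U_k,\nabla U_k)\to(U,\nabla U)$ in $L^2(\mu)$.

*Proof.* (i) The regularity statements follow from (A). For (8) we use Hájek's projection [vdV, Ch. 11].

Fix $\theta$. Let $u_i(x)=E_\theta[U\mid X_i=x]\in\mathcal C$, and let $u=\sum_iu_i$. The product rule gives $\nabla g_U(\theta)=\nabla m_u(\theta)$. Bessel's inequality gives $\sum_i\operatorname{Var}u_i\le\operatorname{Var}U$, and Jensen's inequality gives $E|\nabla u_i|^2\le E|\nabla_{x_i}U|^2$. Hence
$$e_{\lambda,\theta}(u)\le n\sum_ie_{\lambda,\theta}(u_i)\le n\,\mathcal E_\theta(U).$$
Now apply (1).

(ii) Multiplying by smooth cutoffs $\chi(x/R)$, with $R\to\infty$, reduces to compactly supported $U$. Mollifications of such a $U$ converge uniformly and have uniformly bounded gradients. The gradients converge everywhere if $U$ is $C^1$. In the Lipschitz case they converge Lebesgue-a.e., and $\mu$ has a density. By dominated convergence, we may therefore assume $U\in C_c^\infty$.

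Choose $\zeta\in\mathcal C$ with $\prod_i\zeta(x_i)=1$ on the support of $U$. Approximate $U$ by polynomials in the $C^1$ norm on a cube containing the support of this product. Multiplying these polynomials by the product gives the $U_k$. ∎

When $M_\lambda(\theta)$ is invertible, (8) and Cauchy–Schwarz give
$$
|h\cdot\nabla g_U(\theta)|^2\le n\,\mathcal E_\theta(U)\;h^\top M_\lambda(\theta)^{-1}h\qquad(U\in\mathcal A_n). \tag{9}
$$

The next lemma integrates (8) along a curve, in the spirit of Hodges and Lehmann [HL]. It requires neither continuity nor invertibility of $M_\lambda$.

**Lemma 8.** Suppose $a^\top M_\lambda a\ge c>0$ on a closed ball $\mathbb B\subset\Theta$ of positive radius. Then there is $\tau>0$ such that, for every $n$ and every estimator $U$,
$$
\sup_{\theta\in\mathbb B}nR_\theta(U)\ge\Big(\frac1{\sqrt c}+\frac2{\tau\sqrt{n\lambda}}\Big)^{-2}.
$$

*Proof.* Let $\mathbb B$ have centre $\theta_0$ and radius $r$. The Borel vector field $b=M_\lambda a/(a^\top M_\lambda a)$ is bounded on $\mathbb B$, say by $C_0$, and satisfies $a\cdot b=1$. For $U\in\mathcal A_n$, Cauchy–Schwarz and (8) give
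$$|b(\theta)\cdot\nabla g_U(\theta)|\le\sqrt{n\mathcal E_\theta(U)/c}\qquad(\theta\in\mathbb B). \tag{10}$$

Let $b_\varepsilon$ be a mollification of $b$ on the concentric ball of radius $3r/4$. Then $|b_\varepsilon|\le C_0$ and $a\cdot b_\varepsilon=1$. Put $\tau=r/(2C_0)$, and solve
$$\gamma_\varepsilon'=b_\varepsilon(\gamma_\varepsilon),\qquad\gamma_\varepsilon(0)=\theta_0$$
on $[0,\tau]$. By Arzelà–Ascoli, a subsequence converges uniformly, as $\varepsilon\to0$, to a curve $\gamma$ in $\mathbb B$. This curve satisfies $a\cdot(\gamma(\tau)-\gamma(0))=\tau$.

For fixed $U\in\mathcal A_n$, both $\nabla g_U$ and $\mathcal E_\theta(U)$ are uniformly continuous on $\mathbb B$. So (10) holds for $b_\varepsilon$ up to a uniform $o(1)$. Integrating along $\gamma_\varepsilon$ and passing to the limit gives
$$
|g_U(\gamma(\tau))-g_U(\gamma(0))|\le\int_0^\tau\sqrt{n\mathcal E_{\gamma(t)}(U)/c}\;dt. \tag{11}
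$$

Now let $U$ be any estimator with $\rho=\sup_{\mathbb B}nR_\theta(U)<\infty$. Let $\nu$ be the image of Lebesgue measure under $\gamma$, plus unit masses at the two endpoints. Lemma 7(ii) with this $\nu$ extends (11) to $U$.

On $\mathbb B$ we have $n\mathcal E_\theta(U)\le\rho$ and $|g_U(\theta)-a\cdot\theta|\le\sqrt{\rho/(n\lambda)}$. Thus (11) gives
$$\tau-2\sqrt{\rho/(n\lambda)}\le\tau\sqrt{\rho/c},$$
which rearranges to the claim. ∎

### Proof of Theorem 1(b)

Suppose the budget is met at some $\theta_0\notin F$. Then $V(\theta_0),S(\theta_0)\succeq0$. By Lemma 4(ii), there are a rational $\lambda\in(0,1)$, a vector $a\in\mathbb Q^p$, and rationals $0<c'<c$ such that
$$
a^\top\big(\lambda V(\theta_0)+(1-\lambda)S(\theta_0)\big)a<c'<c<a^\top M_\lambda(\theta_0)a. \tag{12}
$$
Under the hypotheses of (b), there is a ball around $\theta_0$ on which $a^\top M_\lambda a\ge c$ and, for all large $n$, $nR_\theta(a\cdot T_n)\le c'$. This contradicts Lemma 8. ∎

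### Proof of Theorem 1(c)

By (12), $\mathcal N$ is covered by countably many Borel sets of the form
$$
\Omega=\{\theta:\ a^\top M_\lambda(\theta)a\ge c,\quad nR_\theta(a\cdot T_n)\le c'\text{ for all }n\ge n_0\},\qquad 0<c'<c .
$$

**Category.** By Lemma 8, $\Omega$ has empty interior. The risks are lower semicontinuous in $\theta$. For $C^1$ estimators this follows from weak continuity of the model. Under continuity in total variation it follows by truncating the nonnegative integrands. With Lemma 4(i), this shows that $\Omega$ is closed in $\Theta$. Hence $\Omega$ is nowhere dense, and $\mathcal N$ is meagre.

**Measure.** This is an analogue of Le Cam's theorem on superefficiency [LC].

Assume differentiability in quadratic mean, with classical score $\dot\ell_\theta$. Then $\dot\ell_\theta$ is centred, and $\nabla g_U(\theta)=E_\theta[U\sum_i\dot\ell_\theta(X_i)]$ for bounded $U$. In particular $|\nabla m_f|^2\le\operatorname{Var}f\cdot E|\dot\ell|^2$, so $M_\lambda\succ0$.

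For $\theta\in\Omega$ and $n\ge n_0$, put $\beta_n(\theta)=\sqrt n\,E_\theta[a\cdot(T_n-\theta)]$. Then $|\beta_n|\le C:=\sqrt{c'/\lambda}$.

*Claim.* For each $\theta\in\Omega$ there are $v\in\mathbb Q^p$, a rational $\eta>0$, and $n_1\ge n_0$ such that
$$
n\ge n_1,\ \ \theta+v/\sqrt n\in\Omega\quad\Longrightarrow\quad\beta_n(\theta+v/\sqrt n)\le\beta_n(\theta)-\eta. \tag{13}
$$

To prove the claim, choose $h\in\mathbb Q^p$ so close to $M_\lambda(\theta)a$ that
$$\kappa:=a\cdot h-\sqrt{c'\,h^\top M_\lambda(\theta)^{-1}h}>0 .$$
For $0<t\le1$, let $\theta'=\theta+th/\sqrt n$. Let $s$ and $s'$ be the square roots of the densities of $P_\theta^{\otimes n}$ and $P_{\theta'}^{\otimes n}$. Norms and inner products below are in $L^2$ of a dominating measure. Put
$$
\Delta=n^{-1/2}\sum_ih\cdot\dot\ell_\theta(X_i),\qquad\sigma^2=E_\theta\Delta^2,\qquad u=t^2\sigma^2/8 .
$$
Differentiability in quadratic mean and the product structure give $\langle s',s\rangle\to e^{-u}$ and $\langle s',\Delta s\rangle\to\frac12t\sigma^2e^{-u}$. Hence
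$$
\lim_n\|s'-s\|^2=O(t^2),\qquad
\lim_n\|s'-s-\tfrac t2\Delta s\|^2=2-2e^{-u}+2u-4ue^{-u}=O(t^4). \tag{14}
$$

Let $Z=\sqrt n\,a\cdot(T_n-\theta)$, and consider only those $n$ with $\theta'\in\Omega$. Then $\|Zs\|$ and $\|Zs'\|$ are at most $C+|a\cdot h|$. By (14),
$$
\begin{aligned}
\beta_n(\theta')-\beta_n(\theta)+t\,a\cdot h&=\langle Z(s'+s),s'-s\rangle\\
&=tE_\theta[Z\Delta]+\tfrac t2\langle Z(s'-s),\Delta s\rangle+O(t^2)+o_n(1).
\end{aligned}
$$
Inequality (9), extended by Lemma 7(ii) with $\nu$ the unit mass at $\theta$, gives $E_\theta[Z\Delta]\le a\cdot h-\kappa$.

Splitting at $|\Delta|=t^{-1/2}$ gives
$$
|\langle Z(s'-s),\Delta s\rangle|\le t^{-1/2}\|Zs\|\,\|s'-s\|+\|Z(s'-s)\|\,\big\|\Delta\mathbf 1_{\{|\Delta|>t^{-1/2}\}}s\big\| .
$$
The variables $\Delta^2$ are uniformly integrable, by the central limit theorem and equality of second moments. So the limit superior in $n$ of the right side tends to $0$ as $t\to0$. For small rational $t$, we obtain (13) with $v=th$ and a rational $\eta\in(0,t\kappa/2]$. This proves the claim.

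Suppose $\Omega$ has positive measure. There are countably many triples $(v,\eta,n_1)$, so one of them works on a Borel set $\Omega'\subseteq\Omega$ of finite positive measure. Fix an integer $J>2C/\eta$. By continuity of translation in $L^1$, for large $n$ the set $\Omega'$ contains a progression $\theta+jv/\sqrt n$, $0\le j\le J$. Along it, $\beta_n$ decreases by at least $J\eta>2C$. This contradicts $|\beta_n|\le C$. ∎

### Proof of Theorem 2

**(a)** We follow the van Trees argument [GL]. Let $H=n\int M_\lambda^{-1}\pi+J_\pi/\lambda$. For $U\in\mathcal A_n$, integration by parts gives
$$
a\cdot h=\int(h\cdot\nabla g_U)\,\pi\,d\theta+\int(g_U-a\cdot\theta)\,(h\cdot\nabla\pi)\,d\theta .
$$
By (9) and Cauchy–Schwarz,
$$(a\cdot h)^2\le h^\top Hh\int R_\theta(U)\,\pi\,d\theta .$$
Lemma 7(ii), with $d\nu=\pi\,d\theta$, extends this to $U=a\cdot T$ whenever the last integral is finite. Take $h=H^{-1}a$.

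**(b)** Since $A,B\succ0$, all $\lambda_j$ lie in $(0,1)$. By (2), the trace in the statement equals
$$\sum_ja_j^\top[\lambda_j\,\mathrm{MSE}_\theta+(1-\lambda_j)\mathrm{Sen}_\theta]a_j.$$
Take $\pi$ to be the normalized square of a smooth bump supported in the ball of radius $r$. Apply (a) to each term, let $n\to\infty$, and then let $r\to0$. This gives the lower bound.

For the upper bound, choose $f\in\mathcal F_{\theta_0}$ nearly optimal in (3). Apply Theorem 1(a) to the constant budget $Q_{\theta_0}(f)$. ∎

## 6. Exactly unbiased estimators: proof of Theorem 3

**(a)** Both families satisfy (A). For the spanning condition in the scale case, use a radially decreasing test function.

It suffices to show that $Q_{\theta_0}(f)\in\mathcal D(\theta_0)$ for every $f\in\mathcal F_{\theta_0}$. Indeed, by Lemma 5 every minimal point of $\mathcal R(\theta_0)$ is a limit of such pairs, and $\mathcal D(\theta_0)$ is closed.

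We use one elementary fact. Let $\bar Y$ be a centred i.i.d. mean with finite variance, and let $\xi_n$ be uniformly bounded and tend to $0$ in probability. Then $\xi_n\bar Y=o(n^{-1/2})$ in $L^2$, because $n|\bar Y|^2$ is uniformly integrable.

*Location.* After translating, assume $EZ=0$ and $\theta_0=0$. Then $E\,Df(Z)=\mathrm{Id}$. Put
$$T_n=\bar X+\frac1n\sum_if(X_i-\bar X)-c_n,\qquad c_n=Ef(Z_1-\bar Z).$$
This estimator is smooth and exactly unbiased, and its risks do not depend on $\theta$.

Let $\Gamma_n(y)=\mathrm{Id}-n^{-1}\sum_iDf(Z_i-y)$. It is bounded, and $\sup_{|y|\le|\bar Z|}|\Gamma_n(y)|\to0$ in probability. We have
$$
T_n-\theta+c_n=\frac1n\sum_if(Z_i)+\int_0^1\Gamma_n(t\bar Z)\,dt\;\bar Z,\qquad
nD_{x_i}T_n=Df(Z_i-\bar Z)+\Gamma_n(\bar Z).
$$
The elementary fact and bounded convergence give $r_n\to Q_0(f)$.

*Scale.* Here $f\in\mathcal F_{\theta_0}$ means that $E_{\theta_0}[X\cdot\nabla f(X)]=\theta_0$. Put
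$$
g=f-m_f(\theta_0)+\theta_0,\qquad
\hat\sigma=\frac{\sum_i|X_i|}{nE_{\theta_0}|X|},\qquad
H(\sigma)=\frac\sigma n\sum_ig(X_i/\sigma).
$$
Then $H'(\sigma)=n^{-1}\sum_i\psi(X_i/\sigma)$, where $\psi(x)=g(x)-x\cdot\nabla g(x)$.

The function $\psi$ is smooth, constant outside a compact set, and centred under $P_{\theta_0}$. So $H'$ is bounded. Under $P_{\theta_0}$ it tends to $0$ in probability, uniformly between $1$ and $\hat\sigma$. Consequently
$$
H(\hat\sigma)=\frac1n\sum_ig(X_i)+o_{L^2}(n^{-1/2}),\qquad
n\nabla_{x_i}[H(\hat\sigma)]=\nabla f(X_i/\hat\sigma)+\frac{H'(\hat\sigma)\,X_i}{|X_i|\,E_{\theta_0}|X|}.
$$

The statistic $H(\hat\sigma)$, set to $0$ at the origin, is Lipschitz and positively homogeneous of degree one. Put $c_n=\theta_0/E_{\theta_0}H(\hat\sigma)$, which is defined for large $n$ and tends to $1$. By homogeneity, $T_n=c_nH(\hat\sigma)$ is unbiased for every $\theta$ and has continuous risks. The two expansions give $r_n(\theta_0)\to Q_{\theta_0}(f)$.

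**(b)** The mechanism, completeness in a curved family, is known from Pfanzagl [Pf] and Mattner [Ma].

Let $\mu(\theta)=(\theta,\sin(1/\theta))$, and let $p_\theta$ be the density of $P_\theta$. The function $\phi(x)=\mu'(\theta)\cdot(x-\mu(\theta))$ satisfies
$$\partial_\theta p_\theta=\phi p_\theta=-\operatorname{div}(p_\theta\nabla\phi).$$
It is therefore the score for every $\lambda$. Since $E\phi^2=E|\nabla\phi|^2=|\mu'|^2$, we get $V_\lambda=S_\lambda=|\mu'|^{-2}$.

Let $T$ be unbiased with finite variance. The function
$$\Psi(y)=\int T\,dN(y,\mathrm{Id})^{\otimes n}-y_1$$
extends to an entire function on $\mathbb C^2$, and it vanishes on the curve $\mu$. For each $c\in(-1,1)$, the zeros of $\Psi(\cdot,c)$ accumulate at $0$. Hence $\Psi(\cdot,c)\equiv0$ for all such $c$, and so $\Psi\equiv0$.

Thus $T$ is unbiased for $y_1$ in the full Gaussian location model. The classical Cramér–Rao inequality gives $n\operatorname{Var}T\ge1$. The Gaussian Poincaré inequality gives $\mathrm{Sen}(T)\ge\operatorname{Var}T$. ∎

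## 7. Examples

For $0<\ell\le w$, let $\rho_{w,\ell}$ be the continuous staircase with $\rho_{w,\ell}(0)=0$, slope $w/\ell$ on the *ramps* $[jw,jw+\ell]$, $j\in\mathbb Z$, and slope $0$ elsewhere. It is Lipschitz, and $|\rho_{w,\ell}(x)-x|\le w$.

**Example 1: sensitivity in probability obeys no tradeoff.** In the model $N(\theta,1)$, we have $(V_\lambda,S_\lambda)=(1,1)$. Let $T_n=\rho_{1/n,\,1/n^2}(\bar X)$.

Then $|T_n-\bar X|\le1/n$, so $\sqrt n(T_n-\theta)\Rightarrow N(0,1)$. The mean $\bar X$ lands on a ramp with probability $O(1/n)$. Hence $n\sum_i|\nabla_{x_i}T_n|^2\to0$ in probability.

In the mode of convergence of [JYGS, Theorem 4.8], this estimator has the pair $(1,0)$, which lies outside $\mathcal R(\theta)$. This is why we prove attainment in expectation.

**Example 2: the curve $(V_\lambda,S_\lambda)$ is not the whole front.** Take two independent Laplace coordinates with unknown locations. By the one-dimensional formulas in [JYGS, §1.2] and Proposition 6, $M_\lambda=k_\lambda\mathrm{Id}_2$, where
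$$k_\lambda=\tfrac12\Big(1+\lambda+\sqrt{(1-\lambda)(1+3\lambda)}\Big).$$
Let $A=\operatorname{diag}(1-\varepsilon,\varepsilon)$ and $B=\mathrm{Id}-A$. By Theorem 2(b), the minimax constant is $k_{1-\varepsilon}+k_\varepsilon$. This tends to $2$ as $\varepsilon\to0$.

Each pair $(V_\lambda,S_\lambda)$ has the form $(v\,\mathrm{Id},s\,\mathrm{Id})$ and lies in $\mathcal R(\theta)$. Its weighted risk is therefore
$$v+s\ge2k_{1/2}=\frac{3+\sqrt5}{2}\approx2.618$$
for every $\lambda$.

**Example 3: superefficiency almost everywhere.** Let $P_\theta$ be uniform on $[0,\theta]$. Here $m_f'(\theta)=E_\theta[Xf'(X)]/\theta$, so Cauchy–Schwarz gives $M_\lambda\ge3(1-\lambda)$. The zero budget is therefore infeasible at every $\theta$. We show that it can nevertheless be met at almost every $\theta$.

For $2^{4k}\le n<2^{4k+4}$, put
$$w_k=2^{-3k},\qquad \ell_k=w_k/k^2,\qquad T_n=\rho_{w_k,\ell_k}\big(\max_iX_i\big).$$
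Then $n\,\mathrm{MSE}_\theta(T_n)\le2nw_k^2+4\theta^2/n\to0$ for every $\theta$.

The set $\bigcup_j[jw_k,jw_k+2\ell_k]$ has measure at most $2/k^2$ in each unit interval. By Borel–Cantelli, almost every $\theta$ avoids it for all large $k$. For such $\theta$ and $k$, the staircase is flat on $[\theta-\ell_k,\theta]$. Its slope is at most $k^2$ everywhere, so
$$
n\,\mathrm{Sen}_\theta(T_n)\le nk^4e^{-n\ell_k/\theta}\le2^{4k+4}k^4\exp\!\big(-2^k/(k^2\theta)\big)\to0 .
$$
Thus the null-set conclusion of Theorem 1(c) can fail without differentiability in quadratic mean. The exceptional set here has full measure, although Theorem 1(c) shows that it is meagre.

**Scope.** The construction in Theorem 1(a) gives no rate of convergence. We do not claim that the $Z$-estimator of [JYGS] itself converges in expected risk under their hypotheses.
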